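# A short proof of the convergence of least squares shadowing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang proved that least squares shadowing converges to the derivative of a long-time average of a uniformly hyperbolic map, provided that the average does not depend on the initial state. We give a one-page proof from the definition of hyperbolicity. It uses a geometric series, one orthogonality relation and the contraction principle. It also gives a finite-time estimate that needs no attractor, no invertibility and no ergodic hypothesis.

## 1. The theorem

Let $f:\mathbb R^m\times\mathbb R\to\mathbb R^m$ and $J:\mathbb R^m\times\mathbb R\to\mathbb R$ be $C^1$, and write $f_s=f(\cdot,s)$. Along an orbit $u_{i+1}=f_0(u_i)$, put
$$
A_i=D_uf(u_i,0),\qquad b_i=\partial_sf(u_i,0),\qquad g_i=D_uJ(u_i,0),\qquad c_i=\partial_sJ(u_i,0).
$$
*Least squares shadowing* (LSS) finds the unique $w=(w_1,\dots,w_n)$ that minimizes $\sum_{i=1}^n|w_i|^2$ subject to
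$$
w_{i+1}=A_iw_i+b_i\qquad(1\le i<n). \tag{1}
$$
It returns the number
$$
D_n=\frac1n\sum_{i=1}^n(g_iw_i+c_i).
$$
Here $|\cdot|$ is the Euclidean norm, and $w$ depends on $n$. For sequences we write $\|y\|_\infty=\sup_i|y_i|$, $\|y\|_1=\sum_i|y_i|$ and $\langle y,z\rangle=\sum_{i=1}^n y_i\cdot z_i$.

A compact invariant set $\Lambda$ is *uniformly hyperbolic* if it has a continuous $Df_0$-invariant splitting $\mathbb R^m=V^-(u)\oplus V^+(u)$ and constants $C_0\ge1$, $0<\lambda<1$ such that, for $k\ge0$,
$$
|Df_0^{k}(u)\xi|\le C_0\lambda^k|\xi|\quad(\xi\in V^-(u)),\qquad
|Df_0^{-k}(u)\xi|\le C_0\lambda^k|\xi|\quad(\xi\in V^+(u)).
$$

**Theorem LSS (Wang [1]).** *Suppose that $f_0$ is bijective and has a compact, global, uniformly hyperbolic attractor $\Lambda$. Suppose that for each $s$ near $0$ the limit*
$$
\bar J(s)=\lim_{n\to\infty}\frac1n\sum_{i=1}^nJ(x_i,s)
$$
*exists and is the same for every orbit $(x_i)$ of $f_s$. Then $\bar J$ is differentiable at $0$, and $D_n\to\bar J'(0)$ for every orbit $(u_i)$ in $\Lambda$.*

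## 2. Previous proofs and what is new

Wang's proof [1, §§3–6] has three parts.

1. He shows that the orbit equation on bounded two-sided sequences is Fréchet differentiable, with bijective derivative. The implicit function theorem gives a family of shadowing orbits that is $C^1$ in $s$, uniformly in time.
2. He uses this regularity to exchange the derivative with the time average.
3. He compares $w$ with the derivative of the family. Separate optimality conditions for the stable and unstable errors give two coupled inequalities, which can be solved for large $n$. The resulting error in the average is $O(1/n)$.

I know of no simpler complete proof in the literature. Chater, Ni, Blonigan and Wang [2] treat flows and retain the first two parts. In the third they compare the cost of the minimizer with that of the shadowing direction, which gives a square-root rate. Thakur and Nadarajah [3] give another argument for flows, also with a square-root rate. It rests on a coercivity estimate for the adjoint problem and takes the adjoint shadowing formula for the derivative as known. Ni [4] proves convergence of the nonintrusive variant under additional statistical assumptions.

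The present proof makes two simplifications.

* **No family of orbits is differentiated.** We start with a bounded solution $v$ of the linear equation and correct $u+sv$ to a true orbit, for one value of $s$ at a time. This removes the Fréchet differentiability lemma, the injectivity proof, the implicit function theorem and the uniform $C^1$ dependence on $s$. The orbits need not be unique, and the exchange of limits reduces to one identity.
* **The least squares error is bounded in one line.** We test optimality against the whole error and compare its $\ell^\infty$, $\ell^2$ and $\ell^1$ norms; see (6). There are no cross terms, no coupled inequalities and no threshold on $n$. The rate $O(1/n)$ is kept.

The series in Step 1 and its use in a contraction are the classical Perron method, which is standard in shadowing theory [5, 6]. The series also appears in [1], as does the decay of the error away from the endpoints. We prove everything we use except the contraction principle and elementary calculus.

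The proof needs only one forward orbit. Call $(u_i)_{i\ge1}$ *hyperbolic* if it is bounded and there are projections $P_i$ and $Q_i=I-P_i$ with the following properties. First, $A_iP_i=P_{i+1}A_i$, and $A_i$ maps $\operatorname{ran}Q_i$ bijectively onto $\operatorname{ran}Q_{i+1}$. Second, for some $C$ and $0<\lambda<1$,
$$
\|\Phi_{ij}P_j\|\le C\lambda^{i-j}\quad(i\ge j),\qquad
\|\Phi_{ij}Q_j\|\le C\lambda^{j-i}\quad(i\le j). \tag{2}
$$
Here $\Phi_{ij}$ carries tangent vectors from time $j$ to time $i$. Thus $\Phi_{jj}=I$ and $\Phi_{ij}=A_{i-1}\cdots A_j$ for $i>j$. For $i<j$, it is the inverse of $\Phi_{ji}:\operatorname{ran}Q_i\to\operatorname{ran}Q_j$.

Every orbit in $\Lambda$ is hyperbolic. Indeed, take $P_i$ and $Q_i$ to be the projections of the splitting onto $V^-(u_i)$ and $V^+(u_i)$. They are uniformly bounded because the splitting is continuous and $\Lambda$ is compact, so (2) holds.

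**Theorem 1.** *Let $f$ and $J$ be $C^1$, let $(u_i)_{i\ge1}$ be a hyperbolic orbit of $f_0$, and put $K=2C/(1-\lambda)$. For every sufficiently small $s\ne0$ there is an orbit $(x_i^s)_{i\ge1}$ of $f_s$ such that, for all $n\ge1$,*
$$
\left|\frac1n\sum_{i=1}^n\frac{J(x_i^s,s)-J(u_i,0)}{s}-D_n\right|
\le\frac{K^3\|g\|_\infty\|b\|_\infty}{n}+\eta(s), \tag{3}
$$
*where $\eta(s)$ does not depend on $n$ and tends to $0$ as $s\to0$.*

## 3. The proof

The sequences $b$ and $g$ are bounded because the orbit is bounded.

**Step 1: a bounded solution of the linear equation.** For a bounded sequence $r=(r_i)_{i\ge1}$ in $\mathbb R^m$, define
$$
(Gr)_i=\sum_{1<j\le i}\Phi_{ij}P_jr_{j-1}-\sum_{j>i}\Phi_{ij}Q_jr_{j-1}.
$$
By (2), both sums are dominated by geometric series. In $(Gr)_{i+1}-A_i(Gr)_i$ all terms cancel except those with $j=i+1$, which give $P_{i+1}r_i+Q_{i+1}r_i=r_i$. Hence
$$
(Gr)_{i+1}=A_i(Gr)_i+r_i,\qquad \|Gr\|_\infty\le K\|r\|_\infty. \tag{4}
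$$
Set $v=Gb$. It satisfies (1) for every $n$, and $\|v\|_\infty\le K\|b\|_\infty$.

**Step 2: $v$ is close to the least squares solution.** Let $e_i=v_i-w_i$ for $1\le i\le n$. Then $e_{i+1}=A_ie_i$, so
$$
e_i=P_ie_i+Q_ie_i=\Phi_{i1}P_1e_1+\Phi_{in}Q_ne_n. \tag{5}
$$
Applying (2) and summing over $i$ gives $\|e\|_1\le K\|e\|_\infty$.

Since $w+te$ satisfies (1) for every real $t$, minimality gives $\langle w,e\rangle=0$. Therefore
$$
\|e\|_\infty^2\le\langle e,e\rangle=\langle v,e\rangle\le\|v\|_\infty\|e\|_1\le K\|v\|_\infty\|e\|_\infty. \tag{6}
$$
Thus $\|e\|_\infty\le K\|v\|_\infty$, and
$$
\|e\|_1\le K^3\|b\|_\infty. \tag{7}
$$

**Step 3: $u+sv$ is close to a true orbit.** For $s\ne0$, define remainders $r_i$ and $\rho_i$ by
$$
\begin{aligned}
f(u_i+s\xi,s)&=u_{i+1}+s\,\bigl(A_i\xi+b_i+r_i(\xi)\bigr),\\
J(u_i+s\xi,s)&=J(u_i,0)+s\,\bigl(g_i\xi+c_i+\rho_i(\xi)\bigr).
\end{aligned}
$$
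Writing $f'$ for the derivative in both variables, we have
$$
r_i(\xi)=\int_0^1\bigl[f'(u_i+ts\xi,ts)-f'(u_i,0)\bigr](\xi,1)\,dt,
\qquad Dr_i(\xi)=D_uf(u_i+s\xi,s)-A_i,
$$
and likewise for $\rho_i$. Let $\varepsilon(s)$ be the supremum of $|r_i(\xi)|$, $\|Dr_i(\xi)\|$ and $|\rho_i(\xi)|$ over $i\ge1$ and $|\xi|\le\|v\|_\infty+1$. Since $f'$ and $J'$ are uniformly continuous on bounded sets, $\varepsilon(s)\to0$ as $s\to0$.

Take $s$ so small that $K\varepsilon(s)<1$. By (4), the map
$$
z\longmapsto v+G\bigl((r_i(z_i))_{i\ge1}\bigr)
$$
sends the closed ball $\|z-v\|_\infty\le1$ of $\ell^\infty$ into itself, with Lipschitz constant at most $K\varepsilon(s)$. So it has a fixed point $z$. Again by (4),
$$
z_{i+1}=A_iz_i+b_i+r_i(z_i),\qquad \|z-v\|_\infty\le K\varepsilon(s). \tag{8}
$$
The first relation says exactly that $x_i^s=u_i+sz_i$ is an orbit of $f_s$.

**Proof of Theorem 1.** By the definition of $\rho_i$,
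$$
\frac{J(x_i^s,s)-J(u_i,0)}{s}-(g_iw_i+c_i)=g_ie_i+g_i(z_i-v_i)+\rho_i(z_i).
$$
Average over $1\le i\le n$ and use (7) and (8). This gives (3) with $\eta(s)=(K\|g\|_\infty+1)\,\varepsilon(s)$. ∎

**Proof of Theorem LSS.** Fix a small $s\ne0$ and let $n\to\infty$ in (3). By hypothesis, the average on the left tends to
$$
q(s)=\frac{\bar J(s)-\bar J(0)}{s}.
$$
So $\liminf D_n$ and $\limsup D_n$ are finite, and both lie within $\eta(s)$ of $q(s)$. Neither depends on $s$, so $q(s)$ converges to each of them as $s\to0$. Hence they are equal, and their common value is $\bar J'(0)$. ∎

## 4. Remarks

**The pointwise error bound.** Step 2 applies to any bounded solution $v$ of the linear equation, including Wang's shadowing direction. Combining (2), (5) and (6) gives
$$
|w_i-v_i|\le\frac{2C^2}{1-\lambda}\,\|v\|_\infty\,\bigl(\lambda^{i-1}+\lambda^{n-i}\bigr).
$$
Up to the constant, this is the error bound of [1, §5]. It now holds for every $n$.

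**The hypothesis on averages.** Theorem LSS assumes, as in [1], that the average is the same for every initial state. This is a strong assumption. If it holds only for Lebesgue-almost every initial state, the shadowing orbits can be atypical, and shadowing methods can miss part of the derivative [4, 7]. Theorem 1 does not use the assumption. The deduction of Theorem LSS uses it only for the orbits $u$ and $x^s$.
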